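\documentclass[12pt, a4paper]{article}
\usepackage{amsmath,amssymb}

\newcommand{\Coker}{\operatorname{Coker}}
\newcommand{\Img}{\operatorname{Im}}
\newcommand{\rank}{\operatorname{rank}}
\newcommand{\head}[1]{\medskip\begin{center}{\bf #1}\end{center}\medskip}
\newcommand{\eop}{\hfill$\Box$\par\medskip}

\begin{document}

\title{\bf {\Large Why does bounded wild rank make tame open?}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Han proved that his Wild-Rank Conjecture implies the Tame-Open
Conjecture. This note gives a short proof of that theorem. It
considers only the dimension of the set of solutions of one matrix
equation, $up=pv$, over the algebra. Neither varieties of modules nor
stratifications by orbit dimension are needed. Han's covering
criterion also receives a short proof, which lowers its bound from
$10b$ to $b$.
\end{abstract}

\medskip

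2020 Mathematics Subject Classification: 16G60, 16G10, 16G20

\bigskip

We work over an algebraically closed field $k$ of any characteristic,
and $R$ stands for the free algebra $k\langle x,y\rangle$. The letters
$A$ and $B$ denote finite-dimensional unital associative $k$-algebras.
Modules, as opposed to bimodules, are finite-dimensional left modules
unless we say otherwise.

\head{1. Tame-Open Conjecture}

An algebra $A$ is {\it tame} if for each $m$ there are finitely many
$A$-$k[x]$-bimodules $L_i$, free of rank $m$ over $k[x]$, such that
all but finitely many isomorphism classes of $m$-dimensional
indecomposable $A$-modules occur among the modules
$L_i\otimes_{k[x]}k[x]/(x-\lambda)$, $\lambda\in k$. It is {\it wild}
if there is an $A$-$R$-bimodule $M$, free of finite rank over $R$,
such that $M\otimes_R-$ sends indecomposable modules to indecomposable
ones and nonisomorphic modules to nonisomorphic ones. The least rank
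of such an $M$ is the {\it rank} $r_A$ of $A$. By Drozd's theorem, an
algebra which is not wild is tame (cf. [6, 2]).

Let ${\cal A}_d$ be the variety of unital associative multiplications
on $k^d$. Gabriel showed that the representation-finite algebras are
open in ${\cal A}_d$ (cf. [10]), and Geiss showed that wildness passes
to degenerations (cf. [12]). Han [13] stated the following two
conjectures.

\medskip

{\bf Tame-Open Conjecture.} {\it For each $d$, the set of tame
algebras is open in ${\cal A}_d$.}

\medskip

{\bf Wild-Rank Conjecture.} {\it For each $d$, the ranks of the wild
algebras in ${\cal A}_d$ have an upper bound $f(d)$.}

\medskip

He proved that the second implies the first [13; Theorem 1]. Drozd
and Greuel had earlier used a bound on ranks in the same way for
commutative Cohen-Macaulay algebras (cf. [8]), and Kasjan later
studied a variant of the rank by quantifier elimination (cf. [14]).
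We are concerned with the implication only, and prove neither
conjecture.

Han's proof works with the number of parameters of a variety of
modules, which is defined by stratifying by orbit dimension. It has
three parts. The first is the semicontinuity of this number in $A$,
quoted from [12, 4]. This rests on Gabriel's lemma that closed
$GL_n$-stable sets of pairs (algebra, module) have closed image in
${\cal A}_d$, which is proved with Grassmannians (cf. [3; \S 5]). The
second is the characterization of tameness by the number of
parameters, quoted from [5, 12, 4]. The third compares the strata of
two varieties of modules along $M\otimes_R-$.

We use none of these results. We attach to $A$ one affine cone, in
which every isomorphism class of modules that occurs has the same
dimension. Semicontinuity is then immediate, and a single count gives
both the tame and the wild estimate. Apart from Drozd's theorem, which
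Han's proof also needs, we use only projective covers, the
Krull-Schmidt theorem and elementary algebraic geometry.

Three ideas are borrowed. The contrast between linear and quadratic
growth is the usual one (cf. [5, 12, 13]). Spaces of maps between
projective modules were used by Drozd to prove semicontinuity for
complexes, still with a stratification by orbit dimension (cf.
[7; \S\S 4, 5]); this is the closest earlier argument known to us.
Counting points together with their endomorphisms is a geometric form
of Burnside's lemma, familiar from proofs of Kac's theorem (cf.
[3; \S 6]). The simplification comes from combining the last two.

\head{2. Wild-Rank Conjecture}

We use the theorems on images and fibres in the following form (cf.
[15; \S I.8]). If $\phi$ is a morphism of varieties and $Z$ is a
constructible subset of its source, then $\phi(Z)$ is constructible.
If all nonempty fibres of $\phi|_Z$ have dimension at most (resp.
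exactly) $e$, then $\dim Z$ is at most (resp. exactly)
$\dim\phi(Z)+e$.

Fix $d,n\geq 1$. For $A\in{\cal A}_d$ put
$$X_n(A):=\{(u,p,v)\in M_{dn}(A)\times M_{dn\times n}(A)\times M_n(A)
\mid up=pv\},$$
$$c:=\dim_k\big(M_{dn}(A)\times M_n(A)\big)=d(d^2+1)n^2.$$
We regard $p$ as the homomorphism $A^{dn}\rightarrow A^n$,
$a\mapsto ap$, of modules of row vectors. Note that
$\dim_k\Coker p\leq dn$.

\medskip

{\bf Lemma 1.} {\it For each $e\geq 0$, the set
$\{A\in{\cal A}_d\mid\dim X_n(A)>e\}$ is closed.}

\medskip

{\bf Proof.} All the $X_n(A)$ lie in one vector space $V$, and we may
assume $e<\dim V$. They are defined by homogeneous quadratic equations
whose coefficients are linear in the structure constants of $A$. A
closed cone in $V$ has dimension greater than $e$ if and only if it
contains a nonzero vector of every linear subspace $L$ of codimension
$e$. For fixed $L$, the set of all $A$ with $X_n(A)\cap L\neq 0$ is
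the projection of a closed subset of ${\cal A}_d\times\mathbb{P}(L)$.
It is closed because $\mathbb{P}(L)$ is complete. Now intersect over
all $L$. \eop

{\bf Lemma 2.} {\it If an $A$-module $N$ can be generated by $n$
elements, then the triples in $X_n(A)$ with $\Coker p\cong N$ form a
locally closed subset of dimension exactly $c$.}

\medskip

{\bf Proof.} Every submodule of $A^n$ can be generated by $dn$
elements, so $O:=\{p\mid\Coker p\cong N\}$ is not empty. The group
$H:=GL_{dn}(A)\times GL_n(A)$ is open in $M_{dn}(A)\times M_n(A)$, so
it has dimension $c$. It acts on $O$ by $(g,h)\cdot p=gph^{-1}$.

It is classical that this action is transitive. Indeed, an epimorphism
from a projective module $P$ is the direct sum of a projective cover
and a map $P'\rightarrow 0$. By the uniqueness of projective covers
and the Krull-Schmidt theorem, two epimorphisms from $P$ onto the same
module therefore differ by an automorphism of $P$. Given $p,q\in O$,
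apply this to the two epimorphisms $A^n\rightarrow N$ to get
$h\in GL_n(A)$ with $\Img(qh)=\Img p$. Then apply it to
$qh,p:A^{dn}\rightarrow\Img p$ to get $g\in GL_{dn}(A)$ with $qh=gp$.

Thus $O$ is an orbit, hence locally closed, and our subset is its
preimage in $X_n(A)$. The fibre over $p\in O$ is the vector space
$\{(u,v)\mid up=pv\}$. The stabilizer of $p$ in $H$ is a nonempty open
subset of this space, so the fibre has dimension $c-\dim O$. Hence the
preimage has dimension $c$. \eop

{\bf Lemma 3.} {\it (1) If $A$ is tame then $\dim X_n(A)\leq c+dn$.

(2) If $A$ is wild, $t\geq 1$ is an integer and $r_At\leq n$, then
$\dim X_n(A)>c+t^2$.}

\medskip

{\bf Proof.} By a {\it family with $l$ parameters} we mean $A$-module
structures $N_\tau$, $\tau\in k^l$, on one space $k^m$, such that each
element of $A$ acts by a matrix which is polynomial in $\tau$. For
such a family put
$$Z:=\{(\tau,(u,p,v))\in k^l\times X_n(A)\mid N_\tau\cong\Coker p\}.$$
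This set is constructible. Indeed, $N_\tau\cong\Coker p$ if and only
if there are $w_1,\dots,w_n\in k^m$ such that the map
$\varepsilon:A^n\rightarrow N_\tau$, $(a_i)\mapsto\sum a_iw_i$,
satisfies $\varepsilon\circ p=0$, $\rank_k\varepsilon=m$ and
$\rank_kp=dn-m$. These conditions on $(\tau,p,w_1,\dots,w_n)$ are
locally closed, and $Z$ is obtained by projection. By Lemma 2, every
nonempty fibre of $Z\rightarrow k^l$ has dimension $c$. If $m\leq n$
then no fibre is empty. Therefore
\begin{equation}
\dim Z\leq c+l,\quad\mbox{with equality if } m\leq n. \tag{$*$}
\end{equation}
Both assertions now follow by projecting $Z$ to $X_n(A)$.

(1) Up to isomorphism, the indecomposable modules of dimension at most
$dn$ lie in finitely many families with at most one parameter. Form
all direct sums of at most $dn$ of these families, with repetitions
allowed and with independent parameters. We get finitely many families
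with at most $dn$ parameters, and every $\Coker p$ occurs in one of
them. So the projections of the corresponding sets $Z$ cover $X_n(A)$,
and $(*)$ gives $\dim X_n(A)\leq c+dn$.

(2) Let $M$ be a bimodule of rank $r_A$ as in the definition of
wildness. A pair $\tau\in M_t(k)^2$ makes $k^t$ an $R$-module
$U_\tau$. Put $N_\tau:=M\otimes_RU_\tau$. An element of $A$ acts on
$M$ by a matrix over $R$, and its action on $N_\tau$ is obtained by
substituting $\tau$ for $(x,y)$ in that matrix. So we have a family
with $2t^2$ parameters and $m=r_At\leq n$, and $(*)$ gives
$\dim Z=c+2t^2$. Since $N_\tau\cong N_{\tau'}$ if and only if
$U_\tau\cong U_{\tau'}$, every nonempty fibre of $Z\rightarrow X_n(A)$
is one $GL_t(k)$-conjugacy class of pairs. Scalars act trivially, so
such a class has dimension at most $t^2-1$. Hence
$\dim X_n(A)\geq c+2t^2-(t^2-1)>c+t^2$. \eop

{\bf Theorem 1.} {\it For all $d,r\geq 1$ there is a closed subset of
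${\cal A}_d$ which contains every wild algebra of rank at most $r$ and
no tame algebra. Consequently, if the Wild-Rank Conjecture is true
then so is the Tame-Open Conjecture.}

\medskip

{\bf Proof.} Take $n=dr^2$ and $t=dr$, so that $rt=n$ and $t^2=dn$.
The set
$${\cal C}:=\{A\in{\cal A}_d\mid\dim X_n(A)>c+dn\}$$
is closed by Lemma 1. By Lemma 3, it contains every wild algebra of
rank at most $r$ and no tame algebra. Under the Wild-Rank Conjecture,
choose $r\geq f(d)$. Then an algebra outside ${\cal C}$ is not wild,
so it is tame by Drozd's theorem. Thus the set of tame algebras is the
open set ${\cal A}_d\setminus{\cal C}$. \eop

{\bf Remark.} The first assertion of Theorem 1 also gives Geiss's
theorem. If $A$ is wild and $r=r_A$, then ${\cal C}$ contains the
isomorphism class of $A$, and hence all degenerations of $A$.

\head{3. Covering criterion}

Han supports the Wild-Rank Conjecture by a covering criterion
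[13; Theorem 3]. Its proof can be shortened as well. This section is
independent of Section 2.

Let $\pi:(Q',I')\rightarrow(Q,I)$ be a Galois covering of quivers with
relations, whose group $G$ acts freely on the vertices, and let
$A=kQ/I$. The pushdown of a representation $N$ of $(Q',I')$ is given
by $(F_\lambda N)(i)=\oplus_{\pi(s)=i}N(s)$, where an arrow acts as
the sum of its lifts. We need two published facts, both of which are
also used in [13].

\medskip

(a) Projective right $R$-modules are free (cf. [1]).

(b) Let $N$ be a finite-dimensional indecomposable representation of
$(Q',I')$ with ${}^gN\ncong N$ for all $1\neq g\in G$. Then
$F_\lambda N$ is indecomposable, and any finite-dimensional
indecomposable $N'$ with $F_\lambda N'\cong F_\lambda N$ is isomorphic
to some ${}^gN$ (cf. [11; Lemma 3.5]).

\medskip

As in [9; I.10.6] and [13; Lemma 8], we apply (b) by comparing
supports. Han first constructs a wild subcategory of sincere modules.
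That step can be omitted, because the modules produced by one bimodule
already have a common support.

\medskip

{\bf Theorem 2.} {\it Suppose that $G$ is torsion-free. Let $B$ be a
factor algebra of $kQ'/I'$ obtained by setting all but finitely many
vertices and arrows equal to zero. If $B$ is wild, then $A$ is wild
and $r_A\leq r_B$.}

\medskip

{\bf Proof.} Let $M$ be a $B$-$R$-bimodule of rank $r_B$ as in the
definition of wildness, and view it as a representation of $(Q',I')$
in right $R$-modules. Its support $S$ is finite and nonempty. Each
$M(s)$ is a direct summand of $M$ over $R$, so it is free by (a).
Hence $M\otimes_RU$ has support exactly $S$ for every $R$-module
$U\neq 0$. If $gS=S$ then a positive power of $g$ fixes a vertex, and
so $g=1$. By (b), the functor $U\mapsto F_\lambda(M\otimes_RU)$ sends
indecomposables to indecomposables, and nonisomorphic indecomposables
to nonisomorphic ones. By the Krull-Schmidt theorem, it sends any two
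nonisomorphic modules to nonisomorphic ones.

Now apply the formula for $F_\lambda$ to $M$ itself. This gives an
$A$-$R$-bimodule $F_\lambda M$ with
$F_\lambda M\otimes_RU\cong F_\lambda(M\otimes_RU)$. As a right
$R$-module it is $\oplus_sM(s)=M$, which is free of rank $r_B$. \eop

Han's criterion concerns the case where $B$ is a minimal wild
concealed algebra. His constant $b$ bounds the ranks of these algebras
even when the bimodules are required to produce sincere modules. So
$r_B\leq b$ by definition, and Theorem 2 gives $r_A\leq b$ in place of
$r_A\leq 10b$.

\head{REFERENCES}

{\footnotesize
\begin{enumerate}
\renewcommand{\labelenumi}{[\arabic{enumi}]}

\item P.M. Cohn, Free rings and their relations, 2nd ed., Academic
Press, 1985.

\item W. Crawley-Boevey, On tame algebras and bocses, Proc. London
Math. Soc. 56 (1988), 451--483.

\item W. Crawley-Boevey, Geometry of representations of algebras,
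lecture notes, Oxford, 1993.

\item W. Crawley-Boevey, Tameness of biserial algebras, Arch. Math. 65
(1995), 399--407.

\item J.A. de la Pe\~na, On the dimension of the module-varieties of
tame and wild algebras, Comm. Algebra 19 (1991), 1795--1807.

\item Yu.A. Drozd, Tame and wild matrix problems, Lecture Notes in
Math. 832, Springer, 1980, 242--258.

\item Yu.A. Drozd, Derived tame and derived wild algebras, Algebra
Discrete Math. (2004), no. 1, 57--74; arXiv:math/0310171.

\item Yu.A. Drozd and G.-M. Greuel, Semicontinuity for representations
of one-dimensional Cohen-Macaulay rings, arXiv:alg-geom/9602015.

\item K. Erdmann, Blocks of tame representation type and related
algebras, Lecture Notes in Math. 1428, Springer, 1990.

\item P. Gabriel, Finite representation type is open, Lecture Notes in
Math. 488, Springer, 1975, 132--155.

\item P. Gabriel, The universal cover of a representation-finite
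algebra, Lecture Notes in Math. 903, Springer, 1981, 68--105.

\item C. Geiss, On degenerations of tame and wild algebras, Arch.
Math. 64 (1995), 11--16.

\item Y. Han, Is tame open?, arXiv:math/0403087.

\item S. Kasjan, On the Wild Rank Conjecture of Han, Extracta Math. 23
(2008), 279--292.

\item D. Mumford, The red book of varieties and schemes, Lecture Notes
in Math. 1358, Springer, 1988.

\end{enumerate}}

\end{document}
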